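\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title[Multivariable Bessel polynomials]{The exact range of orthogonality and real weight functions for multivariable Bessel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C50; Secondary 44A60}
\keywords{Bessel polynomials, multivariable orthogonal polynomials, signed weight functions}

\begin{abstract}
We determine all complex parameters $(a,\kappa)$ for which Halln\"as' Bessel polynomials in $n$ variables form an orthogonal system. Throughout this range we give an explicit weight function on $[0,\infty)^n$, real for real parameters, and thereby solve a problem posed by Halln\"as. For $n\geq 2$ and $\kappa\geq 0$ we then prove that a real weight of the classical form $\prod_i w(x_i)\prod_{i<j}|x_i-x_j|^{2\kappa}$ exists if and only if either $\kappa$ is an integer, or $n$ is odd and $2\kappa$ is not an integer.
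\end{abstract}

\maketitle

\section{Introduction}
The Bessel polynomials are the polynomial eigenfunctions of the operator
\begin{equation*}
	x^2\frac{d^2}{dx^2} + (ax+2)\frac{d}{dx}.
\end{equation*}
For $a\neq 0,-1,-2,\ldots$ they are orthogonal, with non-zero norms, with respect to a complex weight on the unit circle; see Krall and Frink \cite{KF49}. No positive measure on the real line has this property, but weights of variable sign on $[0,\infty)$ were found by Kwon, Kim and Han \cite{KKH92}, by Evans et al.~\cite{EEKL93} and by Dur\'an \cite{Dur93}.

Halln\"as \cite{Hal08a} defined Bessel polynomials in $n$ variables as symmetric polynomial eigenfunctions of
\begin{equation*}
	D^B = \sum_{i=1}^n x_i^2\frac{\partial^2}{\partial x_i^2} + \sum_{i=1}^n(ax_i + 2)\frac{\partial}{\partial x_i} + 2\kappa\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}.
\end{equation*}
In \cite{Hal08b} he proved that they are orthogonal on a torus, and computed their norms, under the assumptions
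\begin{equation}\label{oldRange}
	\Re(\kappa)\geq 0,\qquad a+\kappa j\neq 1,0,-1,\ldots\quad (0\leq j\leq 2n-2).
\end{equation}
He left open the problem of finding real weights on $[0,\infty)^n$. We are not aware of later work on either the parameter range or this problem.

The present paper has three aims. The first is to replace \eqref{oldRange} by a condition which is necessary and sufficient (Theorem \ref{rangeThm}). The second is to give, under this condition alone, explicit weights on the torus and on $[0,\infty)^n$, and to find the critical exponent for the decay of the latter (Theorem \ref{weightThm}). Once the moments are known, the mere existence of a rapidly decreasing weight belongs to the general theory of signed moment problems; see Dur\'an \cite{Dur89} for one variable, and Estrada \cite{Est98} and Estrada and Vindas \cite{EV17} for several. That theory is linear, and does not decide whether the weight can have the product form familiar from the multivariable Hermite, Laguerre and Jacobi polynomials. Our third aim is to settle this question for all $n$ and all $\kappa\geq 0$ (Theorem \ref{productThm}). The answer depends on the parity of $n$.

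\section{Orthogonality relations and weight functions}\label{statementsSection}
We begin with notation and with the theorem of Halln\"as on which we build. We then describe the moment functional and formulate our results.

\subsection{Symmetric polynomials}
We write $\Lambda_n$ for the algebra of complex symmetric polynomials in $x=(x_1,\ldots,x_n)$, and $m_\lambda$ for its monomial basis, indexed by the partitions $\lambda=(\lambda_1,\ldots,\lambda_n)$; see Macdonald \cite{Mac95}. We order all partitions, regardless of their weights, by
\begin{equation*}
	\mu\preceq\lambda\Leftrightarrow \mu_1+\cdots+\mu_i\leq\lambda_1+\cdots+\lambda_i\quad (1\leq i\leq n).
\end{equation*}
We put $p_k=\sum_i x_i^k$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The unit vectors in $\Z^n$ are denoted $e_i$, and $|\alpha|=\sum_i\alpha_i$ for a multi-index $\alpha$. Furthermore, $[b]_m=b(b+1)\cdots(b+m-1)$, $[b,c]_m=[b]_m[c]_m$, $\R_+=[0,\infty)$, and $T^n$ is the torus $|x_1|=\cdots=|x_n|=1$. A linear functional on $\Lambda_n$ is always extended to all polynomials by first averaging over the permutations of the variables.

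\subsection{The multivariable Bessel polynomials}
For generic $(a,\kappa)$ the Bessel polynomial $Y_\lambda$ is the unique eigenfunction of $D^B$ of the form
\begin{equation}\label{triangular}
	m_\lambda+\sum_{\mu\prec\lambda}u_{\lambda\mu}m_\mu.
\end{equation}
Its coefficients are rational in $(a,\kappa)$. The definition in \cite{Hal08a,Hal08b} is phrased in terms of Jack polynomials, and agrees with this one by their triangularity. With $b_{ij}=a+\kappa(2n-i-j)$, we introduce the rational function $N_\lambda=(-4)^{|\lambda|}K_\lambda A_\lambda$, where
\begin{align*}
	K_\lambda &= \prod_{i<j}\frac{[\kappa(j-i+1),\kappa(j-i-1)+1]_{\lambda_i-\lambda_j}}{[\kappa(j-i),\kappa(j-i)+1]_{\lambda_i-\lambda_j}}\prod_{i=1}^n[\kappa(n-i)+1]_{\lambda_i},\\
	A_\lambda &= \prod_{i<j}\frac{[b_{ij}+\kappa-1,b_{ij}-\kappa]_{\lambda_i+\lambda_j}}{[b_{ij}-1,b_{ij}]_{\lambda_i+\lambda_j}}\prod_{i=1}^n\frac{[a+\kappa(n-i)-1]_{\lambda_i}}{[b_{ii}-1,b_{ii}]_{2\lambda_i}}.
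\end{align*}
Rational functions are evaluated only after common factors have been cancelled. We use the following special case of Theorem 2.1 in \cite{Hal08b}, with the integral normalised to have total mass one.

\begin{theorem}[Halln\"as]\label{HallnasThm}
Let $a>1$ and $\kappa>0$. Then the $Y_\lambda$ are regular at $(a,\kappa)$, and there is a linear functional $L$ on $\Lambda_n$ such that $L(Y_\lambda Y_\mu)=\delta_{\lambda\mu}N_\lambda$ for all $\lambda$ and $\mu$.
\end{theorem}

\subsection{The moment functional}
We call a linear functional $L$ on $\Lambda_n$ \emph{symmetrising} if $L(fD^Bg)=L(gD^Bf)$ for all $f,g\in\Lambda_n$.

\begin{proposition}\label{momentProp}
Let $n\geq 1$ and $(a,\kappa)\in\C^2$. A symmetrising functional $\LL$ with $\LL(1)=1$ exists if and only if
\begin{equation}\label{momentCond}
	a+\kappa j\neq 0,-1,-2,\ldots\quad (n-1\leq j\leq 2n-2).
\end{equation}
In that case every symmetrising functional is a multiple of $\LL$. The moments $M_\alpha=\LL(x^\alpha)$, which are symmetric in $\alpha$, are determined by $M_0=1$ and
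\begin{multline}\label{recursion}
	\big(a+\alpha_1-1+\kappa(2n-r-1)\big)M_\alpha\\ = -2M_{\alpha-e_1}-\kappa\sum_{j=r+1}^n\sum_{k=1}^{\alpha_1-\alpha_j-1}M_{\alpha-k(e_1-e_j)},
\end{multline}
where $\alpha$ is a non-zero partition whose largest part has multiplicity $r$. In particular, they are rational in $(a,\kappa)$, regular wherever \eqref{momentCond} holds, and real for real parameters.
\end{proposition}

\begin{lemma}\label{decayLemma}
If \eqref{momentCond} holds, then $|M_\alpha|\leq C^{|\alpha|+1}/|\alpha|!$ for some $C=C(a,\kappa,n)$.
\end{lemma}

\subsection{Statement of main results}
For $n\geq 2$ we call $(a,\kappa)\in\C^2$ \emph{admissible} if
\begin{align}
	&\kappa\neq -p/q\quad\text{for all integers $p\geq 1$ and $1\leq q\leq n$},\label{kappaCond}\\
	&a+\kappa j\neq 0,-1,-2,\ldots\quad\text{for } j=0,1,\ldots,2n-2.\label{aCond}
\end{align}

\begin{theorem}\label{rangeThm}
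For $n\geq 2$ and $(a,\kappa)\in\C^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(a,\kappa)$ is admissible.
\item[(ii)] There are eigenfunctions $Z_\lambda$ of $D^B$ of the form \eqref{triangular}, one for each partition $\lambda$, and a linear functional $L$ on $\Lambda_n$, such that $L(Z_\lambda Z_\mu)=0$ precisely when $\lambda\neq\mu$.
\end{enumerate}
If these conditions hold, then all $Y_\lambda$ and $N_\lambda$ are regular at $(a,\kappa)$, we have $Z_\lambda=Y_\lambda$ and $L=L(1)\LL$, and
\begin{equation*}
	\LL(Y_\lambda Y_\mu)=\delta_{\lambda\mu}N_\lambda,\qquad N_\lambda\neq 0.
\end{equation*}
\end{theorem}

Compared with \eqref{oldRange}, we gain the half-plane $\Re(\kappa)<0$ apart from a discrete set, and the lines $a+\kappa j=1$ are no longer excluded.

We turn to weight functions. On the torus we take
\begin{equation*}
	W_T(x)=\frac{1}{(2\pi i)^n}\sum_{\alpha\in\Z_{\geq 0}^n}M_\alpha\prod_{j=1}^n x_j^{-\alpha_j-1}.
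\end{equation*}
For the orthant we fix $0<\theta<1/2$, and define real numbers $b_l$ and functions $q_k$ by
\begin{equation*}
	\exp\big((1-y)^\theta+(1-y)^{-\theta}\big)=\sum_{l=0}^\infty b_ly^l,\qquad q_k(x)=\sum_{l=0}^k b_{k-l}x^{-l-1}.
\end{equation*}
We let $\sigma(x)=0$ for $x\leq 1$, while for $x>1$
\begin{equation*}
	\sigma(x)=\frac{1}{\pi}e^{-(u+1/u)\cos\pi\theta}\sin\big((u-1/u)\sin\pi\theta\big),\qquad u=(x-1)^\theta.
\end{equation*}
This is a smooth variant of Stieltjes' function $e^{-x^{1/4}}\sin x^{1/4}$, which is used in \cite{KKH92,EEKL93}. Finally, we set
\begin{equation}\label{realWeight}
	W_\theta(x)=\sum_{\alpha\in\Z_{\geq 0}^n}M_\alpha\prod_{j=1}^n\sigma(x_j)q_{\alpha_j}(x_j).
\end{equation}

\begin{theorem}\label{weightThm}
Let $n\geq 1$ and assume \eqref{momentCond}.
\begin{enumerate}
\item[(i)] The series $W_T$ converges uniformly on $T^n$. The series $W_\theta$ converges to a symmetric Schwartz function supported in $[1,\infty)^n$, which is real if $a$ and $\kappa$ are real, and
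\begin{equation*}
	|W_\theta(x)|\leq C\exp\big(-(x_1^\theta+\cdots+x_n^\theta)\cos\pi\theta\big).
\end{equation*}
Both weights represent $\LL$. In particular, for all admissible $(a,\kappa)$,
\begin{equation*}
	\int_{T^n}Y_\lambda Y_\mu W_T\,dx=\int_{\R_+^n}Y_\lambda Y_\mu W_\theta\,dx=\delta_{\lambda\mu}N_\lambda.
\end{equation*}
\item[(ii)] The exponent $1/2$ cannot be attained: if a complex measure $\nu$ on $\R_+^n$ represents $\LL$, then $\int\exp(c\sqrt{p_1})\,d|\nu|=\infty$ for every $c>0$. Moreover, $\nu$ is not a positive measure.
\end{enumerate}
\end{theorem}

By an \emph{orthogonalising weight} we mean a function $W$ on $\R_+^n$, with absolutely convergent moments, such that $\int Y_\lambda Y_\mu W\,dx=0$ precisely when $\lambda\neq\mu$. By Theorem \ref{rangeThm}, this says that $W$ represents a non-zero multiple of $\LL$.

\begin{theorem}\label{productThm}
Let $n\geq 2$, and let $(a,\kappa)$ be admissible with $a\in\R$ and $\kappa\geq 0$. There is a real function $w$, with $x^kw\in L^1(\R_+)$ for all $k\geq 0$, such that
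\begin{equation*}
	\prod_{i=1}^n w(x_i)\prod_{i<j}|x_i-x_j|^{2\kappa}
\end{equation*}
is an orthogonalising weight if and only if
\begin{equation*}
	\kappa\in\Z,\qquad\text{or}\qquad \text{$n$ is odd and $2\kappa\notin\Z$}.
\end{equation*}
In these cases $w$ can be chosen as a Schwartz function supported in $[1,\infty)$.
\end{theorem}

\begin{remark}
For integer $\kappa$ one can take for $w$ the one-variable case of \eqref{realWeight}, whatever the value of $n$. In the second case our $w$ is obtained by successive approximation, and we have no formula for it.
\end{remark}

\section{Proofs}
The statements of Section \ref{statementsSection} are proved in the order in which they appear. The letter $C$ denotes constants whose values may change from line to line.

\subsection{Proof of Proposition \ref{momentProp}}
The argument is an algebraic version of Aomoto's integration by parts \cite{Aom87}, which in random matrix theory leads to the loop equations; see e.g.~\cite{FRW17}. Let $s_{1j}$ interchange $x_1$ and $x_j$. For a polynomial $\varphi$ we put
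\begin{equation*}
	\delta\varphi=\partial_1(x_1^2\varphi)+\big((a-2)x_1+2\big)\varphi+\kappa\sum_{j>1}\frac{(1-s_{1j})(x_1^2\varphi)}{x_1-x_j}.
\end{equation*}
We claim that $L$ is symmetrising if and only if
\begin{equation}\label{loop}
	L(\delta\varphi)=0\quad\text{for all polynomials }\varphi.
\end{equation}
For $f,g\in\Lambda_n$ let $\langle f,g\rangle=\sum_ix_i^2\partial_if\,\partial_ig$. Averaging over permutations gives
\begin{equation}\label{averaged}
	nL\big(\delta(f\partial_1g)\big)=L\big(fD^Bg+\langle f,g\rangle\big),
\end{equation}
so \eqref{loop} implies that $L$ is symmetrising. Conversely, a symmetrising $L$ vanishes on the image of $D^B$, since $D^B1=0$. As $D^B(fg)=fD^Bg+gD^Bf+2\langle f,g\rangle$, both sides of \eqref{averaged} are then zero. The choice $g=p_{k+1}$ yields \eqref{loop} for $\varphi=fx_1^k$. These polynomials span the polynomials that are symmetric in $x_2,\ldots,x_n$. Since $\delta$ commutes with permutations of those variables, the claim follows.

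If $\alpha$ is a non-zero partition, then
\begin{equation*}
	\delta x^{\alpha-e_1}=(a+\alpha_1-1)x^\alpha+2x^{\alpha-e_1}+\kappa\sum_{j>1}\sum_{k=0}^{\alpha_1-\alpha_j}x^{\alpha-k(e_1-e_j)}.
\end{equation*}
In the double sum, $(r-1)+2(n-r)$ of the exponents are permutations of $\alpha$. Hence \eqref{loop} implies \eqref{recursion}. After rearrangement, all indices on the right of \eqref{recursion} are $\prec\alpha$. Under \eqref{momentCond}, a symmetrising functional is therefore determined by its value at $1$.

To prove existence, we define $\LL$ by \eqref{recursion}. For each $\varphi$ the quantity $\LL(\delta\varphi)$ is rational in $(a,\kappa)$ and regular wherever \eqref{momentCond} holds. The functional in Theorem \ref{HallnasThm} is symmetrising, because it makes a basis of eigenfunctions of $D^B$ orthogonal. It thus equals $\LL$. Consequently $\LL(\delta\varphi)$ vanishes for $a>1$ and $\kappa>0$, and hence identically.

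Finally, consider the chain formed by $0$ and the partitions $\alpha=(m^r,(m-1)^{n-r})$, where $m\geq 1$ and $1\leq r\leq n$. For these, \eqref{recursion} reads
\begin{equation*}
	\big(a+m-1+\kappa(2n-r-1)\big)M_\alpha=-2M_{\alpha'},
\end{equation*}
with $\alpha'$ the predecessor of $\alpha$ in the chain. If \eqref{momentCond} fails, one of the coefficients on the left is zero. Descending the chain, we find that every symmetrising functional vanishes at $1$. \qed

\subsection{Proof of Lemma \ref{decayLemma}}
Let $\omega(\alpha)=\sum_{i<j}|\alpha_i-\alpha_j|$ and $B_d=\max_{|\alpha|=d}2^{-\omega(\alpha)}|M_\alpha|$. Clearly $\omega(\alpha-e_1)\leq\omega(\alpha)+n$. For $0<k<h=\alpha_1-\alpha_j$ we have
\begin{equation*}
	\omega\big(\alpha-k(e_1-e_j)\big)\leq\omega(\alpha)-2\min(k,h-k).
\end{equation*}
Indeed, the term indexed by $\{1,j\}$ drops by exactly this amount, and by convexity the sum of the terms indexed by $\{1,l\}$ and $\{j,l\}$ does not increase. We also have $\sum_k4^{-\min(k,h-k)}<1$ and $\alpha_1\geq|\alpha|/n$. Applying \eqref{recursion} to a partition at which $B_d$ is attained, we get
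\begin{equation*}
	(d/n-C)B_d\leq 2^{n+1}B_{d-1}+n|\kappa|B_d.
\end{equation*}
Thus $B_d\leq CB_{d-1}/d$ for large $d$. Since $\omega(\alpha)\leq n|\alpha|$, the lemma follows. \qed

\subsection{Proof of Theorem \ref{rangeThm}}
We first show that $N_\lambda$ is regular and non-zero at admissible points. The linear factors of $K_\lambda$ have the form $q\kappa+p$ with integers $0\leq q\leq n$ and $p\geq 0$. Those with $p=0$ occur in the constant ratios $\kappa(j-i+1)/\kappa(j-i)$, and the others are non-zero by \eqref{kappaCond}. The linear factors of $A_\lambda$ have the form $a+\kappa j+m$ with integers $0\leq j\leq 2n-2$ and $m\geq -1$. Writing $d_j=a-1+\kappa j$, the factors with $m=-1$ contribute
\begin{equation*}
	\prod_{i:\lambda_i>0}\Bigg(\frac{d_{n-i}}{d_{2n-2i}}\prod_{j=i+1}^n\frac{d_{2n-i-j+1}}{d_{2n-i-j}}\Bigg)=1,
\end{equation*}
and the others are non-zero by \eqref{aCond}.

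Let $I$ be a finite set of partitions that is closed downwards under $\preceq$. Theorem \ref{HallnasThm} and the triangularity \eqref{triangular} give the identity of rational functions
\begin{equation}\label{Gram}
	G_I:=\det\big(\LL(m_\mu m_\nu)\big)_{\mu,\nu\in I}=\prod_{\mu\in I}N_\mu.
\end{equation}

Assume (i). For generic parameters the coefficients of $Y_\lambda$ solve the system
\begin{equation}\label{linearSystem}
	\sum_{\mu\prec\lambda}u_{\lambda\mu}\LL(m_\mu m_\nu)=-\LL(m_\lambda m_\nu),\qquad\nu\prec\lambda.
\end{equation}
At $(a,\kappa)$ its entries are regular, and its determinant is non-zero by \eqref{Gram}. Hence $Y_\lambda$ is regular there. The eigenvalue equation and the relations $\LL(Y_\lambda Y_\mu)=\delta_{\lambda\mu}N_\lambda$ are identities of rational functions, so they hold at $(a,\kappa)$. This proves (ii).

Assume (ii). Then $L$ is symmetrising and $L(1)\neq 0$. By Proposition \ref{momentProp}, condition \eqref{momentCond} holds and $L=L(1)\LL$. Thus each $G_I$ is regular at $(a,\kappa)$, with value $\prod_{\mu\in I}\LL(Z_\mu^2)\neq 0$. By \eqref{Gram}, each $N_\lambda$ is a quotient of two such determinants, so it is regular and non-zero at $(a,\kappa)$. For $\lambda=(m^n)$ the products defining $N_\lambda$ telescope to
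\begin{equation*}
	N_{(m^n)}=(-4)^{mn}\prod_{k=0}^{n-1}\frac{[1+\kappa k]_m}{[a+m-1+\kappa k]_m\,[a+\kappa(n-1+k)]_{2m}}.
\end{equation*}
This fraction is in lowest terms, so none of its factors vanishes at $(a,\kappa)$. Letting $m$ vary, we obtain \eqref{aCond}, as well as \eqref{kappaCond} for $q\leq n-1$. In particular, $\kappa$ is not a negative integer. Moreover,
\begin{equation*}
	K_{(m,0,\ldots,0)}=m!\,[n\kappa]_m/[\kappa]_m,
\end{equation*}
while every factor of $A_\lambda$ involves $a$. If $p/n\notin\Z$ and $m>p$, the factor $n\kappa+p$ of $N_{(m,0,\ldots,0)}$ is therefore not cancelled. This gives \eqref{kappaCond} for $q=n$, and proves (i). Finally, the coefficients of $Z_\lambda$ satisfy \eqref{linearSystem}, whence $Z_\lambda=Y_\lambda$. \qed

\subsection{Proof of Theorem \ref{weightThm}}
The assertions on $W_T$ follow from Lemma \ref{decayLemma} and termwise integration. The function
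\begin{equation*}
	E(z)=\exp\big(-(1-z)^\theta-(1-z)^{-\theta}\big)
\end{equation*}
is holomorphic on $\C\setminus[1,\infty)$, where it satisfies
\begin{equation*}
	|E(z)|\leq\exp\big(-(|1-z|^\theta+|1-z|^{-\theta})\cos\pi\theta\big).
\end{equation*}
Its jump across the cut is $E(x+i0)-E(x-i0)=2\pi i\sigma(x)$. Cauchy's formula for $z^mE(z)$, with the contour collapsed onto the cut, therefore gives
\begin{equation*}
	y^m=\int_1^\infty\frac{x^m\sigma(x)}{E(y)(x-y)}dx,\qquad |y|<1.
\end{equation*}
Since $1/(E(y)(x-y))=\sum_kq_k(x)y^k$, a comparison of coefficients yields
\begin{equation}\label{biorthogonal}
	\int_1^\infty x^m\sigma(x)q_k(x)dx=\delta_{km}.
\end{equation}
Cauchy's estimate on $|y|=1/2$ shows that $|q_k^{(l)}(x)|\leq C_l2^k$ for $x\geq 1$. As $\sigma$ is a Schwartz function, Lemma \ref{decayLemma} implies that \eqref{realWeight} converges in the Schwartz space and that $|W_\theta|\leq C\prod_j|\sigma(x_j)|$. This gives the stated bound. By \eqref{biorthogonal} we have $\int x^\alpha W_\theta\,dx=M_\alpha$, which proves (i).

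The threshold in (ii) is that of Hardy's uniqueness theorem for the Stieltjes problem \cite{Har17}. Suppose that $\int\exp(c\sqrt{p_1})\,d|\nu|<\infty$. Then $F(t)=\int\cos(t\sqrt{p_1})\,d\nu$ is holomorphic for $|\Im(t)|<c$ and bounded on $\R$. Its Taylor series is
\begin{equation*}
	F(t)=\sum_{k=0}^\infty\frac{(-1)^k\LL(p_1^k)}{(2k)!}t^{2k}.
\end{equation*}
By Lemma \ref{decayLemma}, $|\LL(p_1^k)|\leq C^{k+1}/k!$, so $F$ is entire of exponential type zero. Being bounded on $\R$, it is constant by the Phragm\'en--Lindel\"of principle. This is impossible, since \eqref{recursion} gives $\LL(p_1)=-2n/(a+2\kappa(n-1))\neq 0$. If $\nu$ were positive, monotone convergence and the same bound on $\LL(p_1^k)$ would give $\int\cosh\sqrt{p_1}\,d\nu<\infty$, which we have just excluded. \qed

\subsection{Proof of Theorem \ref{productThm}: necessity}
For a function $f$ of $j$ variables we write
\begin{equation*}
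	\Phi_j(w;f)=\int_{\R_+^j}f(x)|\Delta(x)|^{2\kappa}\prod_{i=1}^jw(x_i)\,dx,\qquad\Phi_0(w;1)=1.
\end{equation*}
In this subsection $\kappa>0$ is not an integer. We will show that the kernel $|x-y|^{2\kappa}$ is then definite up to a term of finite rank, and that this forces moments to grow.

Let $s=\kappa+1/2$, and let $H^{\pm s}$ be the usual $L^2$ Sobolev spaces on $\R$. We put $c_l=(-1)^l\binom{2\kappa}{l}$ and $B(v)=\Phi_2(v;1)$.

\begin{lemma}\label{kernelLemma}
For real $v$ with $(1+x^{2\kappa})v\in L^1(\R_+)$ we have
\begin{equation*}
	B(v)=\varepsilon\|v\|^2+2\sum_{0\leq l<\kappa}c_l\int_0^\infty vx^{2\kappa-l}dx\int_0^\infty vx^ldx.
\end{equation*}
Here $\varepsilon=\pm1$ depends only on $\kappa$, and $\|v\|$ is a norm equivalent to the $H^{-s}$ norm of $\tilde v(t)=e^{(\kappa+1)t}v(e^t)$.
\end{lemma}

\begin{proof}
With $t=\log(x/y)$ we have $|x-y|^{2\kappa}=(xy)^\kappa\sum_lc_le^{(\kappa-l)|t|}$, and $\sum_l|c_l|<\infty$. Hence
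\begin{equation*}
	|x-y|^{2\kappa}=(xy)^\kappa k(t)+\sum_{l<\kappa}c_l\big(x^{2\kappa-l}y^l+x^ly^{2\kappa-l}\big),
\end{equation*}
where $k(t)=\sum_l\operatorname{sgn}(l-\kappa)c_le^{-|l-\kappa||t|}$. The beta integral gives $\sum_lc_l/(z+l)=\Gamma(z)\Gamma(2\kappa+1)/\Gamma(z+2\kappa+1)$. Together with the reflection formula, this shows that the Fourier transform of $k$ is
\begin{equation*}
\begin{split}
	\hat k(\tau)&=\sum_lc_l\left(\frac{1}{l-\kappa+i\tau}+\frac{1}{l-\kappa-i\tau}\right)\\
	&=-\frac{2}{\pi}\Gamma(2\kappa+1)\sin(\pi\kappa)\cosh(\pi\tau)\,|\Gamma(-\kappa+i\tau)|^2.
\end{split}
\end{equation*}
It has no zeros, and by Stirling's formula its modulus is comparable to $(1+|\tau|)^{-2s}$. The contribution of $k$ to $B(v)$ is $(2\pi)^{-1}\int\hat k\,|\hat{\tilde v}|^2d\tau$, and the lemma follows.
\end{proof}

Let $\|\varphi\|_*$ denote the $H^s$ norm of $t\mapsto\varphi(e^t)$. Since $s>1/2$, the space $H^s$ is an algebra of bounded functions. By duality,
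\begin{equation}\label{Sobolev}
	\|v\|\leq C\int|v|x^\kappa dx,\qquad \|\varphi v\|+\left|\int\varphi vx^\kappa dx\right|\leq C\|\varphi\|_*\|v\|.
\end{equation}

\begin{lemma}\label{growthLemma}
Let $w$ be real, with absolutely convergent moments and unbounded essential support. Let $j\geq 0$, and suppose that $\Phi_j(w;\cdot)$ does not vanish on all polynomials. Then the numbers $\Phi_{j+2}(w;x^\alpha)$, $\alpha\in\Z_{\geq 0}^{j+2}$, are unbounded.
\end{lemma}

\begin{proof}
Choose a real polynomial $g$ in $z=(z_1,\ldots,z_j)$ with $\Phi_j(w;g)=1$. The signed measure $dm=g(z)|\Delta(z)|^{2\kappa}\prod_iw(z_i)\,dz$ has mass one, and all moments of $|m|$ are finite. Put $h_z(x)=\prod_i|1-z_i/x|^{2\kappa}$. For a real polynomial $p$ in one variable, and $u=x^{2\kappa j}pw$, we have
\begin{equation*}
	Q(p):=\Phi_{j+2}\big(w;p(x)p(y)g(z)\big)=\int B(uh_z)\,dm(z).
\end{equation*}
We will choose $p$ so that $u$ is concentrated at large $x$, where $h_z$ is close to $1$.

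\emph{Step 1: estimates for $h_z$.} Fix a smooth $\chi$ with $0\leq\chi\leq1$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, and let $\chi_R(x)=\chi(x/R)$. Write $h_z(x)=\sum_rh_{z,r}x^{-r}$ for large $x$. Let $\psi_z$ range over the finitely many functions
\begin{equation*}
	h_z-1,\qquad x^{l-\kappa}h_z,\qquad x^{\kappa-l}\Big(h_z-\sum_{0\leq r<\kappa-l}h_{z,r}x^{-r}\Big)\qquad(0\leq l<\kappa),
\end{equation*}
and let $\eta_R(z)$ be the largest of the norms $\|\chi_{R/2}\psi_z\|_*$. We claim that
\begin{equation}\label{etaBound}
	\eta_R(z)\leq C(1+|z|)^C\quad(R\geq 2),\qquad\lim_{R\to\infty}\eta_R(z)=0.
\end{equation}
Put $Z=2+2|z|$, and let $d>0$ be the distance from $\kappa$ to $\Z$. For $e^t\geq Z$ the power series shows that $\psi_z(e^t)$, and each of its derivatives, is $O(Z^Ce^{-dt})$. Each factor of $h_z(e^t)$ is a translate of $|1-e^{-t}|^{2\kappa}$. This function lies locally in $H^s$, because $s<2\kappa+1/2$. On unit intervals meeting the range $1/2\leq e^t\leq 2Z$, the $H^s$ norms of the factors are $O(Z^{2\kappa})$. The algebra property now gives $\|\chi_{1/2}\psi_z\|_*\leq CZ^C$. In the variable $t$ the functions $\chi_{R/2}$ are translates of each other. Multiplication by them is thus uniformly bounded on $H^s$, and it tends strongly to zero as $R\to\infty$. This proves \eqref{etaBound}.

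\emph{Step 2: a lower bound for $Q$.} Let $R\geq 2$ and $k\geq 0$. We take $p=x^kP$, where $\deg P\leq\lceil\kappa\rceil$ and the largest modulus of a coefficient of $P$ is $1$. We choose $P$ such that $U=\chi_Ru$ satisfies the $\lceil\kappa\rceil$ linear conditions
\begin{equation*}
	\int Ux^{2\kappa-l}dx=0\qquad(0\leq l<\kappa).
\end{equation*}
Since $U=\chi_{R/2}U$, these conditions and \eqref{Sobolev} show that
\begin{equation*}
	\|U(h_z-1)\|,\qquad\left|\int Uh_zx^ldx\right|,\qquad\left|\int Uh_zx^{2\kappa-l}dx\right|\qquad(0\leq l<\kappa)
\end{equation*}
are all at most $C\eta_R(z)\|U\|$. The function $u-U$ is supported in $[0,2R]$, so
\begin{equation*}
	\int|u-U|h_zx^bdx\leq C_R(2R)^k(1+|z|)^{2\kappa j}\qquad(0\leq b\leq 2\kappa),
\end{equation*}
with $C_R$ independent of $k$. Lemma \ref{kernelLemma} and \eqref{Sobolev} therefore give
\begin{equation*}
	\big|B(uh_z)-\varepsilon\|U\|^2\big|\leq C(\beta\|U\|+\beta^2),\quad\beta=\eta_R(z)\|U\|+C_R(2R)^k(1+|z|)^{2\kappa j},
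\end{equation*}
with $C$ independent of $R$, $k$ and $z$. By \eqref{etaBound} and dominated convergence, the integral $\int(\eta_R+\eta_R^2)\,d|m|$ tends to $0$ as $R\to\infty$. We can thus fix $R$ so that, for all $k$,
\begin{equation}\label{QBound}
	|Q(p)|\geq\tfrac12\|U\|^2-C_R\big((2R)^k\|U\|+(2R)^{2k}\big).
\end{equation}

\emph{Step 3: a lower bound for $\|U\|$.} If $P\neq0$, then $Pw$ does not vanish almost everywhere on $(3R,\infty)$. Our polynomials $P$ lie in a compact set. Hence there are $c>0$ and finitely many $\varphi\in C_c^\infty(3R,\infty)$ such that, for each $P$, one of them satisfies $|\int Pw\varphi\,dx|\geq c$. By \eqref{Sobolev},
\begin{equation*}
	c\leq\left|\int\big(\varphi x^{-k-\kappa(2j+1)}\big)Ux^\kappa dx\right|\leq C(3R)^{-k}\|U\|.
\end{equation*}
It now follows from \eqref{QBound} that $|Q(p)|\to\infty$ as $k\to\infty$. But $p(x)p(y)g(z)$ is a combination of a bounded number of monomials with bounded coefficients.
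\end{proof}

Suppose now that $w$ gives an orthogonalising weight of product form. Then $\Phi_n(w;x^\alpha)=cM_\alpha$ with $c\neq 0$, and these numbers are bounded by Lemma \ref{decayLemma}. By Theorem \ref{weightThm}(ii), $w$ has unbounded support. If $n$ is even, we apply Lemma \ref{growthLemma} with $j=0,2,\ldots,n-2$ in turn, and reach a contradiction.

Let $n$ and $2\kappa$ both be odd. We use the identity
\begin{equation*}
	\operatorname{sgn}\Delta(x)=\sum_{i=1}^n(-1)^{i-1}\operatorname{sgn}\Delta(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n);
\end{equation*}
cf.~de Bruijn \cite{dB55}. It holds because both sides are antisymmetric and equal $1$ for $x_1<\cdots<x_n$. We insert it in $|\Delta|^{2\kappa}=\Delta^{2\kappa}\operatorname{sgn}\Delta$. The $i$th term is then a polynomial in $x_i$. If all moments of $w$ were zero, we would get $c=\Phi_n(w;1)=0$. Hence $\Phi_1(w;\cdot)$ does not vanish on all polynomials, and Lemma \ref{growthLemma} with $j=1,3,\ldots,n-2$ again gives a contradiction. \qed

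\subsection{Proof of Theorem \ref{productThm}: sufficiency}
First let $\kappa$ be an integer. By \eqref{aCond} we have $a\neq0,-1,\ldots$. Let $\ell$ be the functional $\LL$ for one variable, and $w$ the corresponding weight \eqref{realWeight}. Then $\Phi_n(w;f)=\ell^{\otimes n}(f\Delta^{2\kappa})$. We apply the one-variable case of \eqref{loop}, in the variable $x_1$, to $\varphi\Delta^{2\kappa}$. Since $\Delta^{2\kappa}/(x_1-x_j)$ is odd under $s_{1j}$, the result is $\Phi_n(w;\delta\varphi)=0$. Hence $\Phi_n(w;\cdot)=c\LL$ for some $c$. Products of one-variable Bessel polynomials form an orthogonal basis for $\ell^{\otimes n}$ with non-zero norms \cite{KF49}. Thus $\Delta^{2\kappa}$ is not orthogonal to all polynomials, and $c\neq 0$.

The remaining case follows from a general statement, which for $n=1$ is Dur\'an's theorem \cite{Dur89}.

\begin{proposition}\label{universalProp}
Let $n$ be odd, $\kappa>0$ and $2\kappa\notin\Z$. For every linear functional $L$ on $\Lambda_n$ with real moments there is a real Schwartz function $w$, supported in $[1,\infty)$, such that $\Phi_n(w;f)=L(f)$ for all $f\in\Lambda_n$.
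\end{proposition}

We keep these assumptions on $n$ and $\kappa$, and put $J=\{1,3,\ldots,n\}$. We first solve finitely many equations. As in Birch's theorem \cite{Bir57}, the point is that forms of odd degree in many variables have common real zeros.

\begin{lemma}\label{localLemma}
For $j\in J$ let $G_j$ be a finite-dimensional real space of symmetric functions on $(0,\infty)^j$, each a linear combination of monomials with real exponents. Let $G=\bigoplus_jG_j$. There is a bounded continuous map $y\mapsto V_y$, from a neighbourhood of $0$ in the dual space $G^*$ to a finite-dimensional space of real functions in $C_c^\infty(1,3)$, such that
\begin{equation*}
	\Phi_j(V_y;g)=y(g)\qquad(j\in J,\ g\in G_j).
\end{equation*}
\end{lemma}

\begin{proof}
The definition of $\Phi_j$ extends to real measures $\mu$ with compact support in $(0,\infty)$. We write $\Phi(\mu)\in G^*$ for the resulting functional. Let $K$ be the number of distinct exponents of single variables that occur in $G$. Choose more than $\dim G+nK$ distinct points $t_r\in(1,2)$, and let $\mu=\sum_r\mu_r\delta_{t_r}$. The equations
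\begin{equation*}
	\Phi(\mu)=0,\qquad\sum_r\mu_rt_r^k=0\quad(0\leq k<nK)
\end{equation*}
are odd in $(\mu_r)$. By the Borsuk--Ulam theorem they have a non-zero solution. By Vandermonde's determinant, more than $nK$ of the $\mu_r$ are non-zero. We discard the other points.

We claim that the derivatives of $\Phi$ at $\mu$ in the directions $\delta_t$, $2<t<3$, span $G^*$. Suppose that $(g_j)\in G$ annihilates all of them. This means that, for $2<t<3$,
\begin{equation*}
	\sum_{j\in J}j!\sum_{|S|=j-1}|\Delta(t_S)|^{2\kappa}g_j(t,t_S)\prod_{r\in S}\mu_r(t-t_r)^{2\kappa}=0,
\end{equation*}
where $S$ runs over sets of indices and $t_S=(t_r)_{r\in S}$. The functions $g_j(t,t_S)$ are holomorphic for $\Re(t)>0$. Continuation around $t_r$ in this half-plane multiplies the term indexed by $S$ by $e^{4\pi i\kappa}\neq1$ if $r\in S$, and fixes it otherwise. Distinct sets $S$ thus give distinct characters of the monodromy group, so every term vanishes. Hence $g_j$ vanishes on $(0,\infty)\times S_1\times\cdots\times S_{j-1}$, where the $S_i$ are disjoint sets, each consisting of $K$ of the points $t_r$. A non-zero combination of $K$ real powers has fewer than $K$ positive zeros. Applying this in one variable at a time, we get $g_j=0$. This proves the claim.

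We can therefore choose $\dim G$ points $t_k'\in(2,3)$ such that the polynomial map $(v_k)\mapsto\Phi(\mu+\sum_kv_k\delta_{t_k'})$ has value $0$ and an invertible differential at the origin. We now replace every point mass by a narrow smooth bump of mass one. Since $|\Delta|^{2\kappa}$ is continuous, this changes the coefficients of the map arbitrarily little. By the inverse function theorem, the perturbed map still has a continuous right inverse near $0\in G^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{universalProp}]
Put $L_n=L$, and $L_j=0$ for the other $j\in J$. We call a real $w\in C_c^\infty(1,\infty)$ \emph{correct to order $D$} if $\Phi_j(w;f)=L_j(f)$ for all $j\in J$ and all $f\in\Lambda_j$ of degree at most $D$. Lemma \ref{localLemma}, applied to the constant functions and followed by multiplication by a real number, gives a function that is correct to order $0$.

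Let $w$ be correct to order $D$, and put $\gamma=D/n$. We will show that, for every large $R$, some function
\begin{equation}\label{correction}
	w'(x)=w(x)+R^{-\gamma-1}V_y(x/R)
\end{equation}
is correct to order $D+1$. Here the family $V_y$ will not depend on $R$.

\emph{Step 1: the spaces $G_j$.} Let $j\in J$, and let $f=m_\lambda\in\Lambda_j$ with $|\lambda|\leq D+1$. For $j=i+l$ with $i,l\geq1$ we put
\begin{equation*}
	F_l(x,z)=f(x,z)\prod_{b=1}^i\prod_{c=1}^l(x_b-z_c)^{2\kappa},\qquad x\in[1,3]^i,\quad z\in[0,1/2]^l.
\end{equation*}
Taylor's formula gives, uniformly in $x$,
\begin{equation}\label{Taylor}
	F_l(x,z)=\sum_{|\nu|\leq D}g_{f,l,\nu}(x)m_\nu(z)+O(|z|^{D+1}).
\end{equation}
The coefficients $g_{f,l,\nu}$ are symmetric linear combinations of monomials with real exponents. For $i\in J$ we let $G_i$ be spanned by the $m_\lambda\in\Lambda_i$ with $|\lambda|\leq D+1$, together with all coefficients $g_{f,l,\nu}$ that depend on $i$ variables. We take $V_y$ from Lemma \ref{localLemma}, write $y_i$ for the restriction of $y$ to $G_i$, and fix a norm on each $G_i^*$.

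\emph{Step 2: the equations.} We expand $\Phi_j(w';f)$ according to the number $l$ of variables in which $w$ occurs, and rescale the other $i=j-l$ variables by $R$. The term $l=0$ is $R^{|\lambda|+\kappa j(j-1)-j\gamma}y(f)$. After division by this power of $R$, the equation $\Phi_j(w';f)=L_j(f)$ becomes
\begin{equation}\label{fixedPoint}
	y(f)=R^{j\gamma-|\lambda|-\kappa j(j-1)}\big(L_j(f)-\Phi_j(w;f)\big)-\sum_{l=1}^{j-1}\binom{j}{l}R^{l\gamma-\kappa l(l-1)}I_l,
\end{equation}
where
\begin{equation*}
	I_l=\iint F_l(x,z/R)|\Delta(x)\Delta(z)|^{2\kappa}\prod_bV_y(x_b)\prod_cw(z_c)\,dx\,dz.
\end{equation*}
The first term on the right of \eqref{fixedPoint} vanishes unless $|\lambda|=D+1$, so it is $O(R^{j\gamma-D-1})$. By \eqref{Taylor},
\begin{equation*}
	I_l=\sum_{|\nu|\leq D}R^{-|\nu|}\Phi_i(V_y;g_{f,l,\nu})\Phi_l(w;m_\nu)+O(R^{-D-1}).
\end{equation*}
If $l$ is odd, the sum vanishes, because $l<n$ and $w$ is correct to order $D$. If $l$ is even, then $i\in J$ and the sum is $O(|y_i|)$. These estimates are uniform in $y$ and in large $R$.

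\emph{Step 3: solution of the equations.} We extend the $m_\lambda$ with $|\lambda|\leq D+1$ to a basis of $G_j$. We define $T(y)\in G^*$ by the right-hand side of \eqref{fixedPoint} on these $m_\lambda$, and as zero on the other basis elements. The map $T$ is continuous, and by Step 2
\begin{equation*}
	|T(y)_j|\leq C\Big(R^{j\gamma-D-1}+\sum_{i\in J,\ i<j}R^{(j-i)\gamma}|y_i|\Big).
\end{equation*}
Define $C_j=C(1+\sum_{i\in J,\,i<j}C_i)$ recursively, and consider the compact convex set
\begin{equation*}
	\{y\in G^*:|y_j|\leq C_jR^{j\gamma-D-1}\text{ for all }j\in J\}.
\end{equation*}
Since $j\gamma\leq D$, it lies in the domain of $y\mapsto V_y$ when $R$ is large. The map $T$ sends it into itself. By Brouwer's theorem $T$ has a fixed point, and for this $y$ the function \eqref{correction} is correct to order $D+1$.

\emph{Step 4: convergence.} The family $V_y$ is bounded, so
\begin{equation*}
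	\sup_x\big|x^m(w'-w)^{(k)}(x)\big|=O(R^{m-\gamma-1}).
\end{equation*}
We choose $R$ so large that this is at most $2^{-D}$ for all $m,k\leq D/n$. Iteration then produces a Cauchy sequence in the Schwartz space. For a polynomial $f$, the map $\Phi_n(\cdot\,;f)$ is continuous on that space, so the limit represents $L$.
\end{proof}

Applying Proposition \ref{universalProp} to $L=\LL$ completes the proof of Theorem \ref{productThm}.

\end{document}
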